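# A short proof of the Backhaus–Desczyk theorem on PBW-graded modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhaus and Desczyk found the defining relations and a polytopal monomial basis of the PBW-graded module $V(m\omega)^a$ for every minuscule weight $\omega$ and for $(B_n,\omega_1)$, $(G_2,\omega_1)$, $(F_4,\omega_4)$. We give a short, self-contained proof of the whole theorem. A single induction over the principal ideals of a poset gives the straightening law in all cases. Types $A$, $D$, $E$ are treated together, without listing any roots.

## 1. The theorem

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a complex simple Lie algebra, with positive roots $\Delta_+$, simple roots $\alpha_j$ (Bourbaki numbering) and highest root $\theta$. Fix root vectors $e_\gamma$, and put $f_\beta=e_{-\beta}$ and $\mathfrak b=\mathfrak h\oplus\mathfrak n^+$. Write $\beta\ge\tau$ if $\beta-\tau$ is a nonnegative combination of simple roots.

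Throughout, $\omega=\omega_i$ is one of the following fundamental weights:

- a minuscule weight: $(A_n,\omega_k)$, $(B_n,\omega_n)$, $(C_n,\omega_1)$, $(D_n;\omega_1,\omega_{n-1},\omega_n)$, $(E_6;\omega_1,\omega_6)$, $(E_7,\omega_7)$;
- one of $(B_n,\omega_1)$, $(G_2,\omega_1)$, $(F_4,\omega_4)$, where $\omega$ is the highest short root.

This is Table 1 of [BD]. In every case $\langle\omega,\theta^\vee\rangle=1$, and all nonzero weights of $V(\omega)$ have the same length. Put
$$R=\{\beta\in\Delta_+ : \alpha_i\text{ occurs in }\beta\},\qquad \lambda=m\omega\quad(m\ge0).$$

The PBW filtration is $V(\lambda)_d=U(\mathfrak n^-)_{\le d}\,v_\lambda$. Its associated graded module is $V(\lambda)^a=S(\mathfrak n^-)/I(\lambda)$. We write $\circ$ for actions induced by the adjoint action, such as that of $\mathfrak n^+$ on $S(\mathfrak n^-)=S(\mathfrak g/\mathfrak b)$.

A total order $\prec$ on $R$ induces the homogeneous lexicographic order on exponents $s\in\mathbb Z_{\ge0}^R$. One compares total degrees first, and then the entries at the $\prec$-last root where the exponents differ. Put $f^s=\prod f_\beta^{s_\beta}$, with the factors in a fixed order. An exponent $s$ is *essential* if
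$$f^sv_\lambda\notin\operatorname{span}\{f^tv_\lambda:t\prec s\}.$$
By the PBW theorem, the $f^tv_\lambda$ of degree at most $d$ span $V(\lambda)_d$. So the set $\operatorname{es}(\lambda)$ of essential exponents indexes a basis of both $V(\lambda)$ and $V(\lambda)^a$.

A lattice polytope $Q$ is *normal* if, for all $k\ge1$, every lattice point of $kQ$ is a sum of $k$ lattice points of $Q$. We call $V(\lambda)$, or $V(\lambda)^a$, an *FFL module* if two conditions hold: $\operatorname{es}(\lambda)$ is the set of lattice points of a normal polytope, and its $k$-fold Minkowski sum has $\dim V(k\lambda)$ elements for all $k\ge1$.

Given a partial order $\unlhd$ on $R$, its chain polytope [St] and the lattice points of the dilates are
$$P=\Big\{x\in\mathbb R_{\ge0}^R:\sum_{\beta\in C}x_\beta\le1\text{ for every chain }C\Big\},\qquad S_m=mP\cap\mathbb Z^R .$$

**Theorem.** *There is an explicit partial order $\unlhd$ on $R$ such that the following hold for all $m\geq 0$.*

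**(a)** *We have*
$$I(\lambda)=S(\mathfrak n^-)\Big(U(\mathfrak n^+)\circ\operatorname{span}\{f_\beta^{\langle\lambda,\beta^\vee\rangle+1}:\beta\in\Delta_+\}\Big).$$
*It suffices to use $\beta=\theta$ and the roots $\beta\in\Delta_+\setminus R$.*

**(b)** *The polytope $mP$ is normal, and $\operatorname{es}(\lambda)=S_m$ for every linear extension $\prec$ of $\unlhd$. The vectors $f^sv_\lambda$, $s\in S_m$, form a basis of $V(\lambda)$ and of $V(\lambda)^a$, and these are FFL modules.*

The orders are given in §4. Their chain polytopes are exactly the polytopes of [BD].

### Previous work

Apart from the freedom in the choice of $\prec$, the theorem is due to Backhaus and Desczyk [BD]. I know of no other proof covering the whole list.

Feigin, Fourier and Littelmann treated all dominant weights in types $A$ and $C$ [FFL1, FFL2], and Gornitskii found bases for $G_2$ [Go]. Backhaus and Kus obtained the relations for $G_2$ and further cases in type $B$ [BK]. Biswal and Fourier extended the type $A$ case to Demazure modules [BF]. The normality step of [BD] has since been simplified and generalized [BF, Fo].

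The substantial remaining steps are the straightening law and the count for $m=1$. In [BD], straightening is proved by following maximal monomials through a product of differential operators along a path. This assumes that no two consecutive edges of the Hasse diagram have the same label. The three non-minuscule cases violate that assumption and need modified diagrams and separate operator computations. The count is done type by type, with explicit lists for $E_6$ and $E_7$.

### What is new

1. **Straightening follows from an invariance property** (Lemma 1). If a root operator preserves the polynomial ring on a principal ideal of $(R,\unlhd)$, only the top power of the last variable matters. No other terms have to be compared. For minuscule weights, the invariance follows at once by comparing lengths of weights (Lemma 2).
2. **The same lemma covers the non-minuscule cases.** For this we use the whole parabolic subalgebra rather than only $\mathfrak n^+$. For example, the formal edges $\mathfrak a,\mathfrak b$ in the $F_4$ diagram of [BD] become the ordinary root operators for $\alpha_2+2\alpha_3$ and $-\alpha_3$. Each case then needs only a few subtractions of roots.
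3. **The enumerations in types $A$, $D$, $E$ disappear.** Only an upper bound on the number of antichains is needed. It comes from the classical relation between order ideals and Weyl group cosets (cf. [Pr]).

Applying root operators to $f_\theta^{m+1}$ is an idea of [FFL1, BD]. The concluding argument in §3 is the standard one based on Vinberg's essential monomials [FFL3], and we prove it in full. Beyond textbook Lie theory, we quote only Kostant's description of inversion sets, stated in §4.1.

## 2. Straightening

Let $\mathfrak p\supset\mathfrak b$ be the parabolic subalgebra whose roots are those not in $-R$, so that $\mathfrak pv_\lambda\subset\mathbb Cv_\lambda$. Put
$$A=S(\mathfrak g/\mathfrak p)=\mathbb C[f_\beta:\beta\in R].$$
For a root $\gamma$ of $\mathfrak p$, the vector $e_\gamma$ acts on $A$ as the derivation
$$e_\gamma=\sum_{\beta\in R,\ \beta-\gamma\in R}c_{\gamma,\beta}\,f_{\beta-\gamma}\,\partial_\beta,\qquad c_{\gamma,\beta}\ne0,\quad \partial_\beta=\partial/\partial f_\beta. \tag{1}$$

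Let
$$M=U(\mathfrak n^+)\circ f_\theta^{m+1}\subset A.$$
Its elements are homogeneous of degree $m+1$. Since $f_\theta$ is a lowest weight vector of $\mathfrak g$, the PBW theorem gives $M=U(\mathfrak p)\circ f_\theta^{m+1}$. Hence **$M$ is stable under all the operators (1)**, including those with $\gamma$ negative.

For a partial order $\unlhd$ on $R$, put
$$R_\tau=\{\beta\in R:\beta\unlhd\tau\},\qquad A_\tau=\mathbb C[f_\beta:\beta\in R_\tau].$$
Call $R_\tau$ *$\gamma$-closed* if $\beta\in R_\tau$ and $\beta-\gamma\in R$ imply $\beta-\gamma\in R_\tau$. In that case $e_\gamma$ preserves $A_\tau$.

**Definition.** The order $\unlhd$ is *admissible* if:

- **(A1)** For every minimal element $\tau$ and every $m$, we have $f_\tau^{m+1}\in M$. This is automatic if $\theta$ is the least element.
- **(A2)** Whenever $\tau$ covers $\sigma$, there is a root $\gamma$ of $\mathfrak p$ such that $R_\tau$ is $\gamma$-closed and $\tau+\gamma$ is either $\sigma$ or the least element of $(R,\unlhd)$.
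- **(A3)** There are at most $\dim V(\omega)$ antichains, counting the empty one.

Admissible orders are constructed in §4. Until then, fix one, together with a linear extension $\prec$.

**Lemma 1.** *Every monomial of degree $m+1$ supported on a chain in $R_\tau$ is the leading monomial of an element of $M\cap A_\tau$.*

*Proof.* Use induction on $\tau$. For minimal $\tau$ this is (A1). Otherwise write the monomial as $gf_\tau^k$, where $g$ does not involve $f_\tau$. Since the support is a chain, $\tau$ covers some $\sigma$ with $g\in A_\sigma$.

Take $\gamma$ from (A2) and put $\rho=\tau+\gamma$. Then $gf_\rho^k$ is supported on a chain in $R_\sigma$. By induction it is the leading monomial of some $F\in M\cap A_\sigma$.

The operator $e_\gamma$ preserves $M\cap A_\tau$. The only summand of (1) that raises the degree in $f_\tau$ is $cf_\tau\partial_\rho$, where $c\ne0$. Since $F$ does not involve $f_\tau$,
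$$e_\gamma^kF=c^kf_\tau^k\,\partial_\rho^kF+(\text{terms of degree}<k\text{ in }f_\tau).$$
The leading monomial of $\partial_\rho^kF$ is $g$, and $f_\tau$ is the $\prec$-last variable of $A_\tau$. So the leading monomial of $e_\gamma^kF$ is $gf_\tau^k$. ∎

## 3. Proof of the theorem from an admissible order

**Step 1: normality** (as in [BF]). The points of $S_1$ are the indicator vectors $1_X$ of antichains $X$.

Let $s\in S_m$ with $m\ge1$, and let $X$ be the set of minimal elements of its support. Every nonempty chain in the support lies in a chain that meets $X$. On the latter chain, $s-1_X$ has sum at most $m-1$. Therefore $s-1_X\in S_{m-1}$, and by induction
$$S_m=S_1+\dots+S_1\qquad(m\text{ summands}).\tag{2}$$
In particular, every rational point of $P$ is an average of points of $S_1$, so $P$ is a lattice polytope. By (2), every $mP$ is normal.

**Step 2: spanning.** By the PBW theorem, $V(\lambda)_d=U(\mathfrak g)_{\le d}\,v_\lambda$. Thus $V(\lambda)^a$ is a cyclic $S(\mathfrak g)$-module killed by $\mathfrak p$. Its annihilator is stable under $\mathfrak n^+$, because $euv_\lambda=[e,u]v_\lambda$ for $e\in\mathfrak n^+$ and $u\in U(\mathfrak g)$. Also $f_\beta^{\langle\lambda,\beta^\vee\rangle+1}v_\lambda=0$ for all $\beta\in\Delta_+$.

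Let $J$ be the ideal on the right side of (a). Let $J'\subset J$ be the ideal obtained using only $\theta$ and the roots in $\Delta_+\setminus R$. We have just seen that $J\subset I(\lambda)$. The ideal $J'$ contains $f_\beta$ for $\beta\notin R$, and its image in $A$ contains $M$. So there are surjections
$$A/(M)\twoheadrightarrow S(\mathfrak n^-)/J'\twoheadrightarrow S(\mathfrak n^-)/J\twoheadrightarrow V(\lambda)^a.\tag{3}$$

If $s\notin S_m$, then $f^s$ is divisible by a monomial of degree $m+1$ supported on a chain. By Lemma 1, $f^s$ is the leading monomial of a homogeneous element of the ideal $(M)$. Hence
$$\dim A/(M)\le|S_m|\qquad\text{and}\qquad\operatorname{es}(m\omega)\subset S_m.\tag{4}$$
By (A3), $|S_1|\le\dim V(\omega)=|\operatorname{es}(\omega)|$. Therefore $\operatorname{es}(\omega)=S_1$.

**Step 3: independence** (cf. [FFL3]). For $\xi\in V(\lambda)^*$, consider the polynomial
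$$p_\xi(x)=\xi\Big(\prod_{\beta\in R}\exp(x_\beta f_\beta)\,v_\lambda\Big)=\sum_s\xi(f^sv_\lambda)\,\frac{x^s}{s!}.$$
By definition, $s$ is essential exactly when $x^s$ is the smallest monomial of some $p_\xi$.

Embed $V(m\omega)$ in $V(\omega)^{\otimes m}$ by $v_{m\omega}\mapsto v_\omega^{\otimes m}$. The functional $\xi_1\otimes\dots\otimes\xi_m$ gives the polynomial $p_{\xi_1}\cdots p_{\xi_m}$. Smallest monomials multiply, so any sum of $m$ elements of $\operatorname{es}(\omega)=S_1$ lies in $\operatorname{es}(m\omega)$. By (2) and (4), $\operatorname{es}(m\omega)=S_m$.

The $k$-fold Minkowski sum of $S_m$ is $S_{km}$, which therefore has $\dim V(k\lambda)$ elements. This proves (b).

Finally, $\dim A/(M)\le|S_m|=\dim V(\lambda)^a$. So all the maps in (3) are isomorphisms, which proves (a). ∎

## 4. Admissible orders exist

**Lemma 2.** *Let $\tau\in R$ with $\tau\ne\omega$, and let $\alpha$ be a simple root with $\tau+\alpha\in R$. If $\beta$ and $\beta-\alpha$ lie in $R$ and $\beta\ge\tau$, then $\beta-\alpha\ge\tau$.*

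*Proof.* For each $\delta\in R$, the element $\omega-\delta$ is a weight of $V(\omega)$, and all nonzero weights have the same length. So $|\omega-\tau-\alpha|\le|\omega-\tau|$, which gives $(\omega-\tau,\alpha)>0$.

Similarly, either $\beta=\omega$ or $|\omega-\beta+\alpha|\le|\omega-\beta|$. In both cases $(\omega-\beta,\alpha)\le0$.

Hence $(\beta-\tau,\alpha)>0$. Distinct simple roots have nonpositive inner product, so $\alpha$ occurs in $\beta-\tau$. ∎

### 4.1. Minuscule weights

Define $\beta\unlhd\tau$ to mean $\beta\ge\tau$. Then $\theta$ is the least element, so (A1) holds.

**Proof of (A2).** Suppose $\tau$ covers $\sigma$. We recall why $\sigma-\tau$ is simple. Some simple root $\alpha$ occurring in $\sigma-\tau$ satisfies $(\sigma-\tau,\alpha)>0$. So $\sigma-\alpha$ or $\tau+\alpha$ is a root. This root lies between $\tau$ and $\sigma$, which forces $\sigma-\tau=\alpha$.

Since $0$ is not a weight of $V(\omega)$, we have $\tau\ne\omega$. Lemma 2 now says that $R_\tau$ is $\alpha$-closed.

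**Proof of (A3) in types $A$, $D$, $E$.** We use the following fact [Ko, Prop. 5.10]. If $D\subset\Delta_+$ and $\Delta_+\setminus D$ are both closed under sums that are roots, then $D=\{\beta\in\Delta_+:w\beta<0\}$ for a unique Weyl group element $w$.

For an antichain $X$, let
$$D=\{\beta\in R:\beta\le\delta\text{ for some }\delta\in X\}.$$
This set determines $X$. Every root in $R$ has $\alpha_i$-coefficient $1$, so no sum of two elements of $D$ is a root. If a sum of two positive roots lies in $D$, then one summand lies in $R$, and hence in $D$. Thus $D$ is the inversion set of some $w$.

Since $w\alpha_j>0$ for $j\ne i$, the element $w$ is the shortest in its coset modulo the stabilizer of $\omega$. It is therefore determined by $w\omega$. So $X\mapsto w\omega$ injects the antichains into the weights of $V(\omega)$.

**Proof of (A3) for $(C_n,\omega_1)$.** Here $R$ is a chain with $2n-1$ elements. It has $2n=\dim V(\omega)$ antichains.

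**Proof of (A3) for $(B_n,\omega_n)$.** Put $\varepsilon_{n+1}=0$, so that $R=\{\varepsilon_a+\varepsilon_b:1\le a<b\le n+1\}$. Pairs $(a,b)$ and $(c,d)$ with $a\le c$ and $b\le d$ give comparable roots. Hence the pairs in an antichain are strictly nested. The antichain is therefore determined by the indices it uses, which form a subset of $\{1,\dots,n+1\}$ of even size. There are $2^n=\dim V(\omega)$ such subsets.

### 4.2. The cases $(B_n,\omega_1)$ and $(G_2,\omega_1)$

List $R=\{\beta_1,\dots,\beta_N\}$ by decreasing height:
$$B_n:\quad \varepsilon_1+\varepsilon_2,\ \dots,\ \varepsilon_1+\varepsilon_n,\ \varepsilon_1,\ \varepsilon_1-\varepsilon_n,\ \dots,\ \varepsilon_1-\varepsilon_2;$$
$$G_2:\quad 32,\ 31,\ 21,\ 11,\ 10.$$
Here and below, digits are the coefficients of the simple roots. In both cases $\beta_1=\theta$ and $\dim V(\omega)=N+2$. Each order below has exactly one incomparable pair, shown in braces. It therefore has $N+2$ antichains, and (A3) holds.

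For $N\ge5$, take
$$\beta_1\lhd\{\beta_2,\beta_{N-1}\}\lhd\beta_N\lhd\beta_3\lhd\dots\lhd\beta_{N-2}.$$
Then (A1) is automatic. For $1<j<N$, the lists show that $\gamma_j=\beta_1-\beta_j$ is a positive root. They also show that the only subtractions of $\gamma_j$ within $R$ are
$$\beta_1\mapsto\beta_j,\qquad\beta_{N+1-j}\mapsto\beta_N.$$

For $\tau=\beta_j$, use $\gamma=\gamma_j$, so that $\tau+\gamma$ is the least element. The set $R_\tau$ is $\gamma$-closed: it omits $\beta_{N+1-j}$ if $j\in\{2,N-1\}$, and it contains $\beta_N$ otherwise.

For $\tau=\beta_N$, use $\gamma_{N-1}$ when $\sigma=\beta_2$, and $\gamma_2$ when $\sigma=\beta_{N-1}$. The set $R_\tau=\{\beta_1,\beta_2,\beta_{N-1},\beta_N\}$ is closed for both. This proves (A2).

For $N=3$, which is type $B_2$, take $\{\beta_1,\beta_3\}\lhd\beta_2$. Condition (A1) holds because $e_{\alpha_2}^{2m+2}\circ f_{\beta_1}^{m+1}$ is a nonzero multiple of $f_{\beta_3}^{m+1}$. Condition (A2) holds with $\gamma=\pm\alpha_2$, since both are roots of $\mathfrak p$ and $R_{\beta_2}=R$.

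### 4.3. The case $(F_4,\omega_4)$

Here $\omega=1232$. Arrange the 15 roots of $R$ as follows:
$$\begin{array}{ccccccc}
2342&1342&1242&1231&&&\\
&1222&1232&1221&&&\\
&&1122&1121&1111&&\\
&&0122&0121&0111&0011&0001
\end{array}$$
Let $\beta\unlhd\tau$ mean that $\beta$ lies weakly north-west of $\tau$. This is the poset of the modified diagram in [BD]. Its least element is $\theta=2342$, so (A1) holds.

**Proof of (A2).** The covers are the pairs of horizontally or vertically adjacent entries, and we always take $\gamma=\sigma-\tau$. Unless $\tau\in\{1231,1222,1232\}$, the array shows that $R_\tau=\{\beta\in R:\beta\ge\tau\}$. For such $\tau$, Lemma 2 applies whenever $\gamma$ is simple. Six covers remain:

| $\sigma$ | $\tau$ | $\gamma$ | other pairs $\beta\mapsto\beta-\gamma$ with $\beta\in R_\tau$ and $\beta-\gamma\in R$ |
|---|---|---|---|
| $1242$ | $1231$ | $0011$ | none |
| $1342$ | $1222$ | $0120$ | none |
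| $1242$ | $1232$ | $0010$ | $1232\mapsto1222$ |
| $1222$ | $1232$ | $-0010$ | $1232\mapsto1242$ |
| $1232$ | $1221$ | $0011$ | $1242\mapsto1231$ |
| $1232$ | $1122$ | $0110$ | $1342\mapsto1232$ |

In each row, $\gamma$ is a root of $\mathfrak p$ and every image lies in $R_\tau$.

**Proof of (A3).** Two entries are incomparable exactly when one lies strictly south-west of the other. The entries $1242$, $1231$, $1221$, $1121$, $1111$ have respectively $1,4,2,1,2$ entries strictly south-west of them, and the other entries have none. These five entries form a chain, so there is no antichain of size three. The number of antichains is thus $1+15+10=26=\dim V(\omega)$.

An admissible order therefore exists in every case, and the theorem is proved. ∎
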